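\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Nr}{Nr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Non-vanishing of Class Group $L$-functions]{Non-vanishing of Class Group $L$-functions at the Central Point and to its Right}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a number field of degree $n$, discriminant $D$ and regulator $R$, and fix $1/2\le s<1$. Khayutin proved that if $R\le c|D|^{s/2}$ then a fraction $\gg|D|^{-(1-s)/2-\varepsilon}$ of the class group $L$-functions of $E$ are non-zero at $s$. At $s=1/2$ we raise this fraction to $\gg_n R^{-1}(\log|D|)^{-n-2}$. For $s>1/2$ we show that the fraction tends to $1$ when $R$ is below an explicit power of $|D|$. If $s\le n/(2n-2)$ it suffices that $R\le|D|^{s-1/2-\varepsilon}$.

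The main tool is a bound for the number of pairs of equivalent ideals of small norm, obtained by comparing each periodic torus orbit with its dual.
\end{abstract}
\maketitle

\section{Introduction}
We prove the following non-vanishing theorem.

\begin{thm}\label{thm:main}
Let $E$ be a number field of degree $n\ge2$ with discriminant $D$, regulator $R$ and class number $h$. Fix $1/2\le s<1$ and write
\[
p(s)=h^{-1}\#\{\chi\in\widehat{\Cl(E)}\mid L(s,\chi)\ne0\}.
\]
Set $s_n=n/(2n-2)$ and
\[
\eta=\begin{cases}1-s& s\le s_n,\\[2pt] \dfrac{2(1-s)(1-s_n)}{2-s-s_n}& s>s_n,\end{cases}
\qquad \omega=\frac{1-s}{2\eta+s-1}\in(1/3,1].
\]
There is $c=c(n,s)>0$ such that the following hold for all $\varepsilon>0$.
\begin{enumerate}
\item[(a)] If $s=1/2$ and $R\le c|D|^{1/4}$ then
\[
p(1/2)\gg_n \frac1{R\,(\log|D|)^{n+2}}.
\]
\item[(b)] With no assumption on $R$,
\[
p(s)=1-O_{n,s,\varepsilon}\Big(|D|^{\varepsilon}\big(R\,|D|^{\eta-1/2}\big)^{1/4}\Big).
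\]
\item[(c)] If $R\le c|D|^{s/2}$ then
\[
p(s)\gg_{n,s,\varepsilon}|D|^{-\varepsilon}\min\Big\{1,\ |D|^{-(1-s)/2}\big(|D|^{s/2}/R\big)^{\omega}\Big\}.
\]
For $s\le s_n$ the right hand side is $|D|^{-\varepsilon}\min\{1,|D|^{s-1/2}/R\}$.
\end{enumerate}
All the constants are effective.
\end{thm}

Under the hypothesis of (c), Khayutin \cite[Theorem 1.1]{Kh} obtained $p(s)\gg|D|^{-(1-s)/2-\varepsilon}$. Part (c) gains the factor $(|D|^{s/2}/R)^\omega$ over this, up to the point where the fraction becomes $|D|^{-\varepsilon}$. Past that point (b) applies: $p(s)\to1$ whenever $R\le|D|^{1/2-\eta-\varepsilon}$, and in particular whenever $h\ge|D|^{\eta+\varepsilon}$. We have $\eta<1/2$ for all $s>1/2$ and all $n$. The value $\eta=1-s$ is the one suggested by the density hypothesis. We reach it for all $s$ in degree $2$, for $s\le3/4$ in degree $3$, and on an interval to the right of $1/2$ in every degree.

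The point $s$ may also approach the center as the field varies.

\begin{thm}\label{thm:near}
Uniformly for $1/2\le s\le3/4$,
\[
1-p(s)\ll_n R\,(\log|D|)^{n+3}\,|D|^{-(2s-1)/8}.
\]
\end{thm}

Consider for example Duke's totally real $S_n$-fields \cite{Du}, which satisfy $R\ll(\log|D|)^{n-1}$. At the center the fraction $|D|^{-1/4-\varepsilon}$ of \cite{Kh} becomes $(\log|D|)^{-2n-1}$. The fraction tends to $1$ at every fixed $s>1/2$, and already at $s=1/2+(8n+9)\log\log|D|/\log|D|$.

More is known at the center for some fields of bounded regulator. For imaginary quadratic fields, Blomer \cite{Bl} used the moment formulas of Duke, Friedlander and Iwaniec \cite{DFI} to prove $p(1/2)\gg\prod_{q\mid D}(1-1/q)$, the product being over primes. For CM extensions of a fixed totally real field, Yang proved the effective bound $p(1/2)\gg1/\log|D|$ \cite{Y1}. He has recently obtained a positive proportion for the characters of the relative class group \cite{Y2}. These works rely on Eisenstein series on $\mathbf{GL}_2$. For general fields, zero density estimates for Hecke $L$-functions such as \cite{We} and \cite[\S4]{LWW} yield statements of type (b) when $s$ is close to $1$.

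\subsection{Subconvexity and what remains open}
A preprint of Liu \cite{Liu}, building on work of OpenAI \cite{OAI} and of Cureton and Thorner, states that finite order Hecke $L$-functions have no zeros in $\Re s>\theta$, with $\theta$ slightly below $7/8$. This gives $p(s)=1$ for $s>\theta$. For $s\le\theta$ it gives a subconvex bound, which the argument of \cite[\S1.1]{Kh} turns into $p(s)\gg|D|^{-(\theta-s)/2-\varepsilon}$. For $s<\theta$ this loses a power of $|D|$ however small $R$ is. At the center the loss is about $|D|^{3/16}$, and (a) is the stronger bound when $R$ is below that size. Our proofs use neither zero-free regions nor subconvexity.

One would like to have $p(1/2)\gg|D|^{-\varepsilon}$, or even $p(1/2)\gg1$, for all $R\le c|D|^{1/4}$. We do not prove this. Removing the factor $R$ from our second moment bound would give $\zeta_E(1/2)\ll|D|^{1/8+\varepsilon}$ when $R\asymp|D|^{1/4}$. We also leave open whether (b) holds with $\eta=1-s$ for $s>s_n$.

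\subsection{Method of Proof}
Put $Q=|D|^{1/2}$ and $\ell=\log|D|>1$. Implied constants are effective and may depend on $n$ and $s$. We write $A\lessapprox B$ if $A\ll_\varepsilon Q^\varepsilon B$ for every $\varepsilon>0$. Norms $\|\cdot\|_q$ of functions on $\widehat{\Cl(E)}$ refer to the uniform probability measure. We use freely that $R\gg1$ \cite{Fr} and that the number $w$ of roots of unity in $E$ is $O_n(1)$.

For $C\in\Cl(E)$ let $N_C(X)$ be the number of integral ideals in $C$ of norm at most $X$. Then
\[
S(X)=\sum_C N_C(X)^2
\]
counts pairs of equivalent ideals. Our key estimate is the following.

\begin{prop}\label{prop:pairs}
We have
\begin{align}
S(X)&\ll_n \ell^n R\,X\,(1+X/Q) && (X\ge1),\label{eq:S1}\\
S(X)&\lessapprox X\big(R\,(X/Q)^{1/(n-1)}+R^{1/2}\big) && (1\le X\le Q).\label{eq:S2}
\end{align}
\end{prop}

As in \cite{Kh}, each ideal class gives a periodic torus orbit in the space of lattices, and ideals of small norm correspond to short vectors along the orbit. Inequality \eqref{eq:S1} comes from a mean square over the whole packet of orbits. Passing from the packet to individual orbits costs the factor $R$. Inequality \eqref{eq:S2} recovers a power of this factor. A short vector in a lattice forces short vectors in the dual lattice. A pair of equivalent ideals can therefore be traded for a pair of ideals whose product lies in the class of the different, and the ideals in this one class can be counted by duality.

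These bounds give the upper estimates in the next proposition. Its first part is a reformulation of \cite[Proposition 4.1]{Kh}.

\begin{prop}\label{prop:moments}
Let $1/2\le s<1$.
\begin{enumerate}
\item[(i)] There is $0<c=c(n,s)\le1$ such that $h^{-1}\sum_\chi L(s,\chi)\gg1$ if $R\le cQ^s$.
\item[(ii)] $\|L(1/2,\cdot)\|_2^2\ll_n R\,\ell^{n+2}$.
\item[(iii)] If $s\le s_n$ then $\|L(s,\cdot)\|_2^2\lessapprox 1+R\,|D|^{1/2-s}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By (i) and Cauchy--Schwarz, $1\ll p(1/2)\,\|L(1/2,\cdot)\|_2^2$. Now apply (ii).
\end{proof}

The other results are deduced in \S\ref{sec:moments} using two classical devices from the theory of zero density estimates, namely a mollifier and powers of Dirichlet polynomials, cf.\ \cite{Mo}. Controlling the mass of a packet in the cusp by counting ideals is an idea from \cite{ELMV1,ELMV2}. The use of positivity together with duality in \S\ref{sec:pairs} is in the spirit of Heath-Brown \cite{HB}.

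\section{Short vectors of lattices in the cusp}
Let $x\subset\mathbb R^n$ be a lattice of covolume $1$, with successive minima $\lambda_1(x)\le\dots\le\lambda_n(x)$ and dual lattice $x^*$. Constants in this section depend only on $n$.

\begin{defi}
Let $\nu_x(r)$ be the number of non-zero vectors in $x$ of length at most $r$. Put
\[
\Pi_x(r)=\prod_{i=1}^n\max\Big(1,\frac r{\lambda_i(x)}\Big),\qquad
\operatorname{ht}(x)=\lambda_1(x)^{-n/2}+\lambda_1(x^*)^{-n/2}.
\]
\end{defi}

The theorems of Minkowski and Mahler \cite[Chapters III and VIII]{Ca} give
\[
\lambda_1(x)\le\sqrt n,\qquad \prod_i\lambda_i(x)\asymp1,\qquad \lambda_i(x)\lambda_{n+1-i}(x^*)\asymp1.
\]
In particular $\operatorname{ht}(x)\gg1$. For all $r>0$ we have
\begin{equation}\label{eq:count}
1+\nu_x(r)\asymp\Pi_x(r)\asymp r^n\,\Pi_{x^*}(1/r).
\end{equation}
The first relation is the standard lattice point estimate, see \cite{BHW}. The second follows from the relations for the minima.

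\begin{lem}\label{lem:convex}
For all $r>0$ we have $\nu_x(r)\ll r^{n/2}\operatorname{ht}(x)+r^n$.
\end{lem}
\begin{proof}
If $r<\lambda_1(x)$ then $\nu_x(r)=0$. If $r>\lambda_n(x)$ then $\Pi_x(r)\asymp r^n$. The logarithm of $r^{-n/2}\Pi_x(r)$ is a convex function of $\log r$, so on $[\lambda_1(x),\lambda_n(x)]$ the maximum is attained at an endpoint. The two endpoint values are $\lambda_1(x)^{-n/2}$ and $\asymp\lambda_n(x)^{n/2}\asymp\lambda_1(x^*)^{-n/2}$.
\end{proof}

\begin{lem}\label{lem:transfer}
There is $c_1=c_1(n)\ge1$ with the following property. If $r>0$ and $r'=c_1r^{1/(n-1)}\le1$, then $\nu_x(r)\le\nu_{x^*}(r')$.
\end{lem}
\begin{proof}
We may assume $\lambda_1(x)\le r$. Note that $r\le1\le1/r'$. When the radius grows from $r$ to $1/r'$, the first factor of $\Pi_x$ is multiplied by $1/(rr')$ and no factor decreases. By \eqref{eq:count},
\[
1+\nu_{x^*}(r')\gg (r')^n\,\Pi_x(1/r')\ge\frac{(r')^{n-1}}{r}\Pi_x(r)\gg c_1^{n-1}\big(1+\nu_x(r)\big).
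\]
The implied constants do not depend on $c_1$, so it suffices to take $c_1$ large.
\end{proof}

We also need Riemann's formula for the completed Epstein zeta function, cf.\ \cite{Te} and \cite[\S2]{Kh}. For $\Re z>n$ put
\[
E^*(x,z)=\int_0^\infty\sum_{0\ne v\in x}e^{-\pi\|v\|^2/r^2}\,r^{-z}\,\frac{\dif r}r.
\]
Let $F(x,z)$ be the same integral taken over $0<r\le1$, which is entire in $z$. Poisson summation in the range $r\ge1$ gives the continuation
\begin{equation}\label{eq:Riemann}
E^*(x,z)=F(x,z)+F(x^*,n-z)-\frac1z-\frac1{n-z}.
\end{equation}

\section{Toral periods and ideals of small norm}
Equip $E_\infty=E\otimes\mathbb R=\mathbb R^{r_1}\times\mathbb C^{r_2}$ with the inner product $\operatorname{Tr}(v\overline{v'})$, and let $\fd$ be the different of $E$. A fractional ideal $\Lambda$ is a lattice of covolume $Q\Nr\Lambda$, and its dual is the complex conjugate of $\fd^{-1}\Lambda^{-1}$.

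Let $A<E_\infty^\times$ be the group of elements of norm $1$ with positive real coordinates. Taking absolute values of coordinates maps $\mathcal O_E^\times$ onto a cocompact lattice $\Gamma<A$, with kernel of order $w$. Fix the Haar measure on $A$ for which $\Gamma$ has covolume $R$. This measure depends only on $(r_1,r_2)$.

\begin{defi}
For $C\in\Cl(E)$ choose $\Lambda\in C^{-1}$. If $\varphi$ is an isometry invariant function on lattices of covolume $1$, put
\[
\int_C\varphi(x)=\frac1w\int_{A/\Gamma}\varphi\big((Q\Nr\Lambda)^{-1/n}\Lambda a\big)\dif a.
\]
The class dual to $C$ is $C^*=[\fd]C^{-1}$.
\end{defi}

This period does not depend on $\Lambda$. It satisfies $\int_C1=R/w$ and $\int_C\varphi(x^*)=\int_{C^*}\varphi(x)$. The map $v\mapsto v\Lambda^{-1}$ is a bijection from the non-zero elements of $\Lambda$ modulo units onto the integral ideals in $C$. Hecke's unfolding therefore gives, for measurable $g\ge0$,
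\begin{equation}\label{eq:unfold}
\int_C\sum_{0\ne v\in x}g(\|v\|)=\sum_{\fa\in C}\int_A g\big((\Nr\fa/Q)^{1/n}\|a\|\big)\dif a.
\end{equation}
Here and below $\fa$ runs over non-zero integral ideals.

Every $a\in A$ has $\|a\|\ge\sqrt n$, by the inequality of arithmetic and geometric means. Let $J(u)$ be the measure of $\{a\in A\mid\|a\|^n\le u\}$. Then $J(u)=0$ for $u<1$, and $J(u)\ll(\log2u)^{n-1}$ for $u\ge1$. Hence $\int_A\|a\|^{-\kappa}\dif a<\infty$ for all $\kappa>0$. Also $J(c_0)\gg1$ for $c_0=(2\sqrt n)^n$.

Write $\rho(X)=(X/Q)^{1/n}$. By \eqref{eq:unfold} we have $\int_C\nu_x(\rho(X))=\sum_{\fa\in C}J(X/\Nr\fa)$. Thus for all $X>0$
\begin{equation}\label{eq:compare}
N_C(X)\ll\int_C\nu_x(\rho(c_0X)),\qquad \int_C\nu_x(\rho(X))\ll N_C(X)\log^{n-1}(2+X).
\end{equation}

\begin{proof}[Proof of \eqref{eq:S1}]
Apply \eqref{eq:unfold} with $g(t)=t^{-n}\mathbf 1_{t\le\sqrt n}$. Only ideals of norm at most $Q$ contribute, and the number of ideals of norm $m$ is at most the $n$-fold divisor function of $m$. As $C\mapsto C^*$ permutes the classes,
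\begin{equation}\label{eq:height}
hR\ll\sum_C\int_C\operatorname{ht}(x)^2\ll\sum_C\int_C\lambda_1(x)^{-n}\ll\sum_{\Nr\fa\le Q}\frac Q{\Nr\fa}\ll Q\ell^n.
\end{equation}
By \eqref{eq:compare}, Cauchy--Schwarz and Lemma \ref{lem:convex},
\[
N_C(X)^2\ll R\int_C\nu_x(\rho(c_0X))^2\ll R\,\frac XQ\Big(1+\frac XQ\Big)\int_C\operatorname{ht}(x)^2.
\]
Sum over $C$ and use \eqref{eq:height}.
\end{proof}

The same unfolding gives an approximate functional equation with positive weights. Let $\zeta(z,C)$ be the continuation of $\sum_{\fa\in C}\Nr\fa^{-z}$.

\begin{lem}\label{lem:afe}
Let $1/2\le s<1$. There are positive functions $W,\widetilde W$ on $(0,\infty)$, depending only on $s,r_1,r_2$, and a number $0<b_0\ll1$, such that for all $C$
\begin{equation}\label{eq:afe}
\zeta(s,C)=\sum_{\fa\in C}\frac{W(\Nr\fa/Q)}{\Nr\fa^s}+\sum_{\fa\in C^*}\frac{\widetilde W(\Nr\fa/Q)}{\Nr\fa^s}-b_0\frac R{Q^s}.
\end{equation}
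The function $W$ is decreasing, and
\[
W(u),\ \widetilde W(u)\ll(1+u)^{-1}\quad(u>0),\qquad |1-W(u)|,\ \widetilde W(u)\ll u^{2s-1}\quad(0<u\le1).
\]
For $1/2\le s\le3/4$ the implied constants depend only on $n$.
\end{lem}
\begin{proof}
Put $K(t)=\int_A\exp(-\pi t^{2/n}\|a\|^2)\dif a$. Then $0<K(t)\ll_\kappa t^{-\kappa}$ for every $\kappa>0$. Hence $G(z)=\int_0^\infty K(t)t^{z-1}\dif t$ is holomorphic in $\Re z>0$. Formula \eqref{eq:unfold} and the substitution $t=\Nr\fa/(Qr^n)$ give
\[
n\int_CE^*(x,nz)=G(z)Q^z\zeta(z,C),\qquad
n\int_CF(x,nz)=\sum_{\fa\in C}\Big(\frac Q{\Nr\fa}\Big)^z\int_{\Nr\fa/Q}^\infty K(t)t^{z-1}\dif t.
\]
The second identity holds for all $z$. The first holds for $\Re z>1$, and extends to $z=s$ by continuation because $A/\Gamma$ is compact. Integrating \eqref{eq:Riemann} at the point $ns$ gives \eqref{eq:afe} with $b_0^{-1}=ws(1-s)G(s)$ and
\[
W(u)=\frac1{G(s)}\int_u^\infty K(t)t^{s-1}\dif t,\qquad
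\widetilde W(u)=\frac{u^{2s-1}}{G(s)}\int_u^\infty K(t)t^{-s}\dif t.
\]
The estimates follow from the bound on $K$. For $1-W(u)$ take $\kappa=\min(1/4,1-s)$, which gives $1-W(u)\ll u^{s-\kappa}\le u^{2s-1}$ when $u\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}(i)]
We use the short argument that \cite{Kh} attributes to Blomer. The average of $L(s,\chi)$ is $\zeta(s,[\mathcal O_E])$. Keeping only the term $\fa=\mathcal O_E$ of the first sum in \eqref{eq:afe}, we see that it is at least $W(1)-b_0RQ^{-s}$.
\end{proof}

\section{Pairs of equivalent ideals}\label{sec:pairs}
We now prove \eqref{eq:S2}. An ideal of norm at most $Q^{O(1)}$ has $\lessapprox1$ divisors. So for any class $C'$ and $1\le Y,Z\le Q^2$,
\begin{equation}\label{eq:mult}
\sum_CN_C(Y)\,N_{C'C^{-1}}(Z)\lessapprox N_{C'}(YZ).
\end{equation}
Next, $\rho(Q^2/Y)=1/\rho(Y)$, so \eqref{eq:count} gives
\[
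\nu_x(\rho(c_0Y))\ll\Pi_x(\rho(Y))\ll\frac YQ\big(1+\nu_{x^*}(\rho(Q^2/Y))\big).
\]
Integrating and using both parts of \eqref{eq:compare}, we obtain for $Y\ge1$
\begin{equation}\label{eq:dual}
N_C(Y)\lessapprox\frac YQ\big(R+N_{C^*}(Q^2/Y)\big).
\end{equation}

\begin{proof}[Proof of \eqref{eq:S2}]
Let $r=\rho(c_0X)$, $r'=c_1r^{1/(n-1)}$ and $U=(r')^{-n}$. Then
\[
r'=\rho(Q/U),\qquad U\asymp(Q/X)^{1/(n-1)},\qquad U\le Q/X,
\]
and the claim is that $S(X)\lessapprox X(R/U+R^{1/2})$. If $U<1$ this follows from \eqref{eq:S1}, so assume $U\ge1$. Put
\[
P=N_{[\mathcal O_E]}(QU/X)\ge1,\qquad T=\sum_CN_C(X)\,N_{C^*}(Q/U).
\]
We have $CC^*=[\fd]$ and $[\fd]^*=[\mathcal O_E]$. Hence \eqref{eq:mult} and \eqref{eq:dual} give
\begin{equation}\label{eq:T}
T\lessapprox N_{[\fd]}(XQ/U)\lessapprox\frac XU(R+P).
\end{equation}
The number $P$ may be large, for instance because of subfields of $E$. We therefore bound $S(X)$ in two ways, one suited to small $P$ and the other to large $P$.

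Lemma \ref{lem:transfer} and \eqref{eq:compare} show that $N_C(X)\lessapprox N_{C^*}(Q/U)$. Therefore
\begin{equation}\label{eq:smallP}
S(X)\lessapprox T\lessapprox X\Big(\frac RU+\frac PU\Big).
\end{equation}

On the other hand, multiplication by a principal ideal preserves $C$. By \eqref{eq:mult} and \eqref{eq:dual},
\[
P\,N_C(X)\lessapprox N_C(QU)\lessapprox U\big(R+N_{C^*}(Q/U)\big).
\]
Multiply by $N_C(X)$ and sum over $C$. Using $\sum_CN_C(X)\lessapprox X$ and \eqref{eq:T} we get
\[
P\,S(X)\lessapprox URX+UT\lessapprox X(UR+P),
\]
that is,
\begin{equation}\label{eq:largeP}
S(X)\lessapprox X\Big(1+\frac{UR}P\Big).
\end{equation}
The claim follows from \eqref{eq:smallP} if $P\le UR^{1/2}$, and from \eqref{eq:largeP} otherwise.
\end{proof}

\section{Moments and non-vanishing}\label{sec:moments}
Fix $1/2\le s<1$ and set
\[
\alpha=2s-1,\qquad\gamma=\min\Big(\alpha,\frac1{n-1}\Big),\qquad\beta=\alpha-\gamma,\qquad
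\delta=RQ^{-\alpha},\qquad\Delta=RQ^{2\eta-1}.
\]
Since $\gamma=2\min(s,s_n)-1$, the definitions of $\eta$ and $\omega$ can be rewritten as
\begin{equation}\label{eq:exponents}
1-2\eta=\frac{\gamma(2-2\alpha)+\beta}{2-2\alpha+\beta},\qquad
\omega=\frac{2-2\alpha+\beta}{2-2\alpha+3\beta}.
\end{equation}
We have $\delta\le\Delta$ because $\eta\ge1-s$. Moreover
\begin{equation}\label{eq:delta}
\delta=Q^{1-s}(R/Q^s),\qquad\Delta^\omega=Q^{1-s}(R/Q^s)^\omega,
\end{equation}
so $\delta\le\Delta^\omega$ when $R\le Q^s$.

\begin{defi}
A \emph{block of length} $X\ge1$ is a function $B$ on $\widehat{\Cl(E)}$ such that
\[
|B(\chi)|=\Big|\sum_{\Nr\fa\le X}b_\fa\chi(\fa)\Big|
\]
for some coefficients $b_\fa$, independent of $\chi$, with $|b_\fa|\le X^{-s}$.
\end{defi}

Orthogonality gives $\|B\|_2^2\le X^{-2s}S(X)$. By \eqref{eq:S1},
\begin{equation}\label{eq:block}
\|B\|_2^2\ll_n\ell^nR\,X^{-\alpha}(1+X/Q).
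\end{equation}

\begin{lem}\label{lem:blocks}
Let $B$ be a block of length $X\le Q$.
\begin{enumerate}
\item[(i)] If $s\le s_n$ then $\|B\|_2^2\lessapprox1+\delta$.
\item[(ii)] If $\Delta\le1$ then $\|B\|_2\lessapprox1$. If in addition $X\ge Q^{1/2}$ then $\|B\|_2\lessapprox\Delta^{1/4}$.
\item[(iii)] Suppose $R\le Q^s$ and put $V=1+\Delta^\omega$. If $\Omega\subset\widehat{\Cl(E)}$ has density $p\le1/V$, then $\|B\mathbf 1_\Omega\|_1\lessapprox(pV)^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $0<\varepsilon<1/2$. If $X\le Q^\varepsilon$, the trivial bound $|B|\ll X$ suffices. Otherwise let $j\ge1$ be the least integer such that $Z=X^j\ge Q^{1/2}$. Then $j\ll_\varepsilon1$ and $Z\le Q$. By the divisor bound, $B^j$ and $B^{2j}$ are blocks of lengths $Z$ and $Z^2$ multiplied by constants $\lessapprox1$. Apply \eqref{eq:S2} to the first and \eqref{eq:block} to the second. This gives
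\[
\|B\|_{2j}^{2j}\lessapprox m_1+\delta^{1/2},\qquad\|B\|_{4j}^{4j}\lessapprox m_2,
\]
where $m_1=RQ^{-\gamma}Z^{-\beta}$ and $m_2=RQ^{-1}Z^{2-2\alpha}$. If $s\le s_n$ then $m_1=\delta$, which proves (i).

In general, \eqref{eq:exponents} shows that $m_1^{2-2\alpha}m_2^\beta=\Delta^{2-2\alpha+\beta}$. Consequently
\[
\min(m_1,m_2)\le\Delta,\qquad\min(m_1,m_2^{1/3})\le\Delta^\omega.
\]
If $\Delta\le1$, the first inequality gives $\|B\|_2\lessapprox\Delta^{1/(4j)}$. This proves (ii), since $j=1$ when $X\ge Q^{1/2}$.

In (iii) we have $\delta^{1/2}\le V$. The second inequality then gives $\|B\|_{2k}^{2k}\lessapprox V^{2k-1}$ for $k=j$ or for $k=2j$. By H\"older's inequality,
\[
\|B\mathbf 1_\Omega\|_1\lessapprox(pV)^{1-1/(2k)}\le(pV)^{1/2}.\qedhere
\]
\end{proof}

We now decompose $L(\chi)=L(s,\chi)$ into blocks. Summing \eqref{eq:afe} against $\chi(C)$ gives
\[
L(\chi)=\sum_\fa\frac{\chi(\fa)}{\Nr\fa^s}W\Big(\frac{\Nr\fa}Q\Big)
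+\chi(\fd)\sum_\fa\frac{\overline\chi(\fa)}{\Nr\fa^s}\widetilde W\Big(\frac{\Nr\fa}Q\Big)
-b_0\frac{hR}{Q^s}\mathbf 1_{\chi=1}.
\]
Put $y=Q^{1/2}$. Split both sums into ranges $X/2<\Nr\fa\le X$, where $X=2^iy\ge1$ and $i\in\mathbb Z$. Each range contributes a block of length $X$ multiplied by a constant $O((1+X/Q)^{-1})$.

Let $L_\infty$ be the sum of the polar term and of all ranges with $X>Q$. By \eqref{eq:height}, the polar term has mean square $\ll hR^2Q^{-2s}\ll\ell^n\delta$. By \eqref{eq:block}, a range with $X>Q$ has norm $\ll\ell^{n/2}\delta^{1/2}(Q/X)^{1/2}$. Thus
\begin{equation}\label{eq:dec1}
L=L_\infty+\Sigma[1,Q],\qquad\|L_\infty\|_2\ll\ell^{n/2}\delta^{1/2}.
\end{equation}
Here $\Sigma[X_1,X_2]$ denotes a linear combination, with bounded coefficients, of $O(\ell)$ blocks whose lengths lie in $[X_1,X_2]$.

\begin{proof}[Proof of Proposition \ref{prop:moments}(ii) and (iii)]
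Apply the triangle inequality to \eqref{eq:dec1}. For (ii) use \eqref{eq:block} with $\alpha=0$. For (iii) use Lemma \ref{lem:blocks}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $V=1+\Delta^\omega$. By \eqref{eq:delta} we must show that $1\lessapprox p(s)V$, so we may assume $p(s)\le1/V$. Let $\Omega$ be the set where $L\ne0$. Proposition \ref{prop:moments}(i), \eqref{eq:dec1} and Lemma \ref{lem:blocks}(iii) give
\[
1\ll\|L\mathbf 1_\Omega\|_1\lessapprox(p(s)\delta)^{1/2}+(p(s)V)^{1/2}\ll(p(s)V)^{1/2}.\qedhere
\]
\end{proof}

For the last two proofs let $\mu$ be the M\"obius function on ideals, and define
\[
L_0(\chi)=\sum_{\Nr\fa\le y}\frac{\chi(\fa)}{\Nr\fa^s},\qquad
M(\chi)=\sum_{\Nr\fm\le y}\frac{\mu(\fm)\chi(\fm)}{\Nr\fm^s}.
\]
Since $|LM-1|=1$ wherever $L$ vanishes,
\begin{equation}\label{eq:detect}
1-p(s)\le\|LM-1\|_1\le\|L-L_0\|_2\|M\|_2+\|L_0M-1\|_1.
\end{equation}
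In $L-L_0$, the ranges with $X\le y$ carry the weights $W-1$ and $\widetilde W$. These are $O((X/Q)^\alpha)$ by Lemma \ref{lem:afe}. By \eqref{eq:block}, each such range has norm
\[
\ll(X/Q)^\alpha\ell^{n/2}R^{1/2}X^{-\alpha/2}\le\ell^{n/2}\delta^{1/2}.
\]
Adding these ranges to $L_\infty$ we obtain
\begin{equation}\label{eq:dec2}
L-L_0=L_1+\Sigma[y,Q],\qquad\|L_1\|_2\ll\ell^{n/2+1}\delta^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The claim is that $1-p(s)\lessapprox\Delta^{1/4}$, so we may assume $\Delta\le1$. Lemma \ref{lem:blocks}(ii) and \eqref{eq:dec2} give $\|L-L_0\|_2\lessapprox\Delta^{1/4}$. The function $M$ has the form $\Sigma[1,y]$, so the same lemma gives $\|M\|_2\lessapprox1$.

By M\"obius inversion, $L_0M-1$ is a sum over ideals with $y<\Nr\fa\le Q$, with coefficients $\lessapprox\Nr\fa^{-s}$. Up to a factor $\lessapprox1$ it therefore has the form $\Sigma[y,Q]$, and so $\|L_0M-1\|_2\lessapprox\Delta^{1/4}$. Insert these three bounds in \eqref{eq:detect}.
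\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
For $1/2\le s\le3/4$ the constants in \eqref{eq:block} and \eqref{eq:dec2} depend only on $n$. These two estimates give
\[
\|L-L_0\|_2\ll\ell^{n/2+1}R^{1/2}y^{-\alpha/2},\qquad\|M\|_2\ll\ell^{n/2+1}R^{1/2}.
\]

To treat $L_0M-1$ without the divisor bound we separate variables. Let $g$ be the continuous function that equals $e^{-\alpha t/2}$ on $[\log y,2\log y]$, is linear on the two adjacent intervals of length $1/4$, and vanishes elsewhere. Then $g(0)=0$ because $\log y=\ell/4>1/4$. Writing $g(t)=\int\hat g(\xi)e^{i\xi t}\dif\xi$, we have
\[
\int|\hat g(\xi)|\dif\xi\ll\|g\|_{L^2(\mathbb R)}+\|g'\|_{L^2(\mathbb R)}\ll\ell^{1/2}y^{-\alpha/2}.
\]
The coefficients of $L_0M$ vanish on ideals with norm in $(1,y]$. Hence
\begin{align*}
L_0(\chi)M(\chi)-1&=\sum_{\Nr\fa,\,\Nr\fm\le y}\frac{\mu(\fm)\chi(\fa\fm)}{\Nr(\fa\fm)^{1/2}}\,g(\log\Nr(\fa\fm))\\
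&=\int\hat g(\xi)\sum_{\Nr\fa\le y}\frac{\chi(\fa)}{\Nr\fa^{1/2-i\xi}}\sum_{\Nr\fm\le y}\frac{\mu(\fm)\chi(\fm)}{\Nr\fm^{1/2-i\xi}}\dif\xi.
\end{align*}
By the case $s=1/2$ of \eqref{eq:block}, each inner sum has $\|\cdot\|_2$-norm $\ll\ell^{n/2+1}R^{1/2}$. Cauchy--Schwarz gives $\|L_0M-1\|_1\ll R\,\ell^{n+3}y^{-\alpha/2}$. Since $y^{-\alpha/2}=|D|^{-(2s-1)/8}$, the theorem follows from \eqref{eq:detect}.
\end{proof}

\end{document}
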